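\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{a4wide}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\ii{\mathrm{i}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\Rh{\widehat{R}}

\title{Hecke deformations of the finite quotients of complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We determine the finite quotients of a complex braid group whose group algebra can be deformed so that the eigenvalues of the braided reflections become generic. Modulo its center, such a quotient is a product of projective complex reflection groups and of groups that come from maps to curves. We also prove a converse to the Brou\'e--Malle--Rouquier freeness theorem: if the generic Hecke algebra of a weighted homogeneous hypersurface is free of finite rank, then the hypersurface is a section of the discriminant of a complex reflection group. For the usual braid groups we make the classification explicit on any number of strands.

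\section{Introduction}
\indent

In 1998 M.~Brou\'e, G.~Malle and R.~Rouquier defined the generic Hecke algebra of a complex reflection group $W$ by imposing generic polynomial relations on the generators of its braid group, and they conjectured that this algebra is a flat deformation of the group algebra of $W$ (see \cite{BMR}). The basic examples are Coxeter's quotients $B_n/\langle\!\langle\sigma_1^k\rangle\!\rangle$ of the usual braid groups, which are finite exactly when $\frac1n+\frac1k>\frac12$ (see \cite{Cox}). For these groups the conjecture was settled in \cite{BM}, \cite{F}, \cite{Mar} and finally by E.~Chavli in \cite{Ch}, who used it to recover the Tuba--Wenzl classification \cite{TW}. It is now a theorem for all $W$ (the last cases are in \cite{Ts}), and so is the existence of a canonical symmetrizing trace (see \cite{CCPP}).

The definition only involves a braid group and a finite quotient of it, and braid groups have many other finite quotients, such as the symplectic and unitary groups of \cite{As}. Which of them have a Hecke algebra? Is it essential to start from a reflection group? P.~Etingof extended the construction to orbifolds $X/G$ and proved formal flatness when $\pi_2(X)\otimes\QQ=0$ (see \cite{Et}, theorem 3.7). In the other direction there are non-flat examples (see \cite{ER}), and the cubic algebras of \cite{F}, which are of finite rank on any number of strands, collapse in characteristic 0 (see \cite{CM}). We know of no earlier classification. In this paper we give one, for all finite quotients of all complex braid groups. It shows that reflection groups and curves are the only sources of such deformations.

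More precisely, let $Y$ be an affine space whose coordinates have positive weights, and let $D\subset Y$ be a weighted homogeneous hypersurface, with irreducible equations $\delta_1,\dots,\delta_r$. The group $B=\pi_1(Y\setminus D)$ is generated by meridians, and the meridians of \emph{type} $i$, those around $\delta_i=0$, form a conjugacy class. We call $D$ \emph{linear} if $Y=V/W$ for a complex reflection group $W\subset GL(V)$ and $D$ is the image of a finite $W$-stable arrangement of linear hyperplanes which contains the reflecting ones. This covers all complex braid groups and, for $W=1$, the fundamental groups of all central hyperplane arrangements.

Let $G=B/N$ be a finite quotient and let $k_i$ be the order in $G$ of a meridian of type $i$. We set $\Rh=\CC[[c_{ij}]]$, where $1\le i\le r$ and $0\le j<k_i$, and we denote by $\mm$ its maximal ideal. A \emph{Hecke deformation} of $G$ is a quotient algebra $H$ of $\Rh B$ which is free over $\Rh$, such that $H/\mm H=\CC G$ as quotients of $\CC B$, and in which
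\begin{equation}\label{hecke}
\sigma^{k_i}=1+c_{i0}+c_{i1}\sigma+\dots+c_{i,k_i-1}\sigma^{k_i-1}
\end{equation}
for every meridian $\sigma$ of type $i$. Any further relations are allowed. Replacing $\Rh$ by $\Rh/\mm^2$ we obtain the notion of a \emph{first order} Hecke deformation.

A \emph{label} is a pair $\tau=(i,t_\tau)$, where $t_\tau\in G$ is the image of a meridian of type $i$. The group $G$ acts on the labels by conjugation. Two labels $\tau,\rho$ are \emph{adjacent} if $t_\tau$ and $t_\rho$ do not commute. Each connected component $\cC$ of this graph is $G$-stable, and we denote by $G_\cC$ the permutation group induced by $G$ on $\cC$. Since the $t_\tau$ generate $G$, we have $G/Z(G)=\prod_\cC G_\cC$. Let $X\to Y\setminus D$ be the covering with group $G$ and let $X^\circ$ be its extension to a branched covering of $Y\setminus\mathrm{Sing}\,D$. Each ramification divisor has a label, given by its type and its inertia generator, and we denote by $D_\tau\subset X^\circ$ the sum of those with label $\tau$. Our main theorem is the following.

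\begin{thm}\label{main}
If $D$ is linear, the following conditions are equivalent.
\begin{itemize}[leftmargin=0.8cm]
\item[(i)] $G$ has a Hecke deformation.
\item[(ii)] $G$ has a first order Hecke deformation.
\item[(iii)] Every $D_\tau$ has class $0$ in $H^2(X^\circ,\RR)$.
\item[(iv)] Every component $\cC$ satisfies one of the following.
\begin{itemize}
\item[(a)] $\cC$ consists of a single label.
\item[(b)] $G_\cC$ acts faithfully on a smooth projective curve $C$, and there is a dominant equivariant rational map $X^\circ\dashrightarrow C$ under which each $D_\tau$, $\tau\in\cC$, is the pull-back of an effective $\QQ$-divisor.
\item[(c)] $G_\cC=W'/Z(W')$ for an irreducible complex reflection group $W'\subset GL(V')$ of rank at least $3$, whose reflecting hyperplanes $H_\tau$ are indexed by $\cC$. Each $t_\tau$ acts on $\PP(V')$ as a reflection in $H_\tau$, and there is an equivariant rational map $X^\circ\dashrightarrow\PP(V')$ under which $H_\tau$ pulls back to a positive multiple of $D_\tau$.
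\end{itemize}
\end{itemize}
\end{thm}

The definition of \cite{BMR} makes sense for an arbitrary $D$. Given integers $e_i\ge2$, we set $R=\ZZ[a_{ij},a_{i0}^{-1}]$ and we denote by $H(D,e)$ the quotient of $RB$ by the relations $\sigma^{e_i}=\sum_{j<e_i}a_{ij}\sigma^j$. Our second theorem is a converse to the freeness theorem.

\begin{thm}\label{converse}
Let $D$ be any weighted homogeneous hypersurface, and assume that the quotient $G$ of $B$ by the relations $\sigma^{e_i}=1$ is finite. Then $G$ has a Hecke deformation if and only if $G$ is a complex reflection group in some $GL(V')$ and there is a closed embedding $Y\to V'/G$ which induces the covering $X$, and under which the irreducible factors of the discriminant restrict to $\delta_1,\dots,\delta_r$.

In particular, this holds whenever $H(D,e)$ is a free $R$-module of finite rank. In that case $H(D,e)\otimes_R\Rh$ is the completed generic Hecke algebra of the reflection group $G$.
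\end{thm}

For the usual braid groups the answer can be read off from the generators.

\begin{thm}\label{braid}
Let $G$ be a finite quotient of $B_n$ and let $s_i$ be the image of the Artin generator $\sigma_i$. If $n=3$, then $G$ has a Hecke deformation. If $n\ge4$, it has one if and only if
\begin{itemize}[leftmargin=0.8cm]
\item[(i)] $s_1^2$ is central, or
\item[(ii)] $n\le5$ and $s_1^3$ is central, or
\item[(iii)] $n=4$ and $s_1=s_3$, so that $G$ is a quotient of $B_3$.
\end{itemize}
\end{thm}

Thus, on five or more strands, Coxeter's list is complete up to central extensions and quotients. The difficulty in theorem \ref{main} is to produce a reflection representation of an abstract finite group. A first order deformation gives one closed 1-form on $X$ for each label. We show that $t_\tau$ moves every such form along the line joining it to the form of $\tau$, and we then integrate this configuration. The classification of complex reflection groups is not used.

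\section{Preliminaries}\label{prelim}
\indent

In this section $D$ is arbitrary. Let $\overline X$ be the normalization of $Y$ in $X$. The open set $X^\circ\subset\overline X$ is smooth, its complement has codimension at least 2, and $X^\circ\setminus X$ is a disjoint union of smooth prime divisors $E$. If $\sigma$ is a meridian of type $i$ with image $t\in G$, then $\sigma^{k_i}\in N=\pi_1(X)$ is a small loop around one of these divisors $E$. The element $t$ generates the pointwise stabilizer of $E$ and acts on its normal direction by $\exp(2\pi\ii/k_i)$. The label of $E$, and of $\sigma$, is $(i,t)$. The divisor of $\delta_i$ on $X^\circ$ is $k_i\sum_tD_{(i,t)}$.

By the Gysin sequence $H^1(X,\RR)\to\bigoplus_E\RR\to H^2(X^\circ,\RR)$, condition (iii) of theorem \ref{main} is equivalent to the following.
\begin{itemize}[leftmargin=0.9cm]
\item[(iii$'$)] For every label $\tau$ there is a homomorphism $\psi_\tau:N\to\RR$ such that, for every meridian $\sigma$ of any type $i$, the value $\psi_\tau(\sigma^{k_i})$ is $1$ if $\sigma$ has label $\tau$ and $0$ otherwise.
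\end{itemize}

\begin{lem}\label{easy}
We have (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii).
\end{lem}
\begin{proof}
The first implication is clear. Assume (ii) and fix $\tau=(i,t)$. We specialize to $\CC[\varepsilon]/(\varepsilon^2)$, sending $c_{i1}$ to $\varepsilon$ (or $c_{i0}$, if $k_i=1$) and the other parameters to $0$. The resulting algebra $H_\varepsilon$ is free, so $\varepsilon H_\varepsilon\simeq\CC G$. Every $x\in N$ maps to $1+\varepsilon\varphi(x)$, where $\varphi:N\to(\CC G,+)$ is a homomorphism. By (\ref{hecke}), $\varphi(\sigma^{k_j})$ is the image of $\sigma$ in $G$ if $\sigma$ has type $j=i$, and it is $0$ if $\sigma$ has type $j\neq i$. We take for $\psi_\tau$ the real part of the coefficient of $t$ in $\varphi$.

Assume (iv). A rational map from $X^\circ$ to a projective variety is defined outside codimension 2, and removing such a subset does not change $H^2$. Hence, for each $\cC$, the classes of the $D_\tau$, $\tau\in\cC$, are positive multiples of a single class. Their sum over a $G$-orbit is $0$, being a multiple of the divisor of some $\delta_i$. Therefore they all vanish.
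\end{proof}

Let $\xi$ be the vector field of the $\CC^\times$-action on $Y$. It lifts to a $G$-invariant field on $X$, which generates an algebraic action of a finite cover of $\CC^\times$. We call a regular 1-form on $X$ \emph{logarithmic} if it has logarithmic poles on a normal crossing compactification. We recall from \cite{De}, \S3.2, that this does not depend on the compactification, that such forms are closed and inject into $H^1(X,\CC)$, and that
\[
H^1(X,\RR)=W_1\oplus\{\text{real classes of logarithmic forms}\},
\]
where $W_1$ consists of the classes that extend to the compactification. This decomposition is functorial.

\begin{lem}\label{forms}
Assume (iii). There are logarithmic forms $\theta_\tau$ on $X$, with purely imaginary periods, such that $g\theta_\tau=\theta_{g\tau}$ for $g\in G$ and $\theta_\tau(\xi)=1$. The residue of $\theta_\tau$ is a positive rational number $r_\tau$ along every component of $D_\tau$, and it is $0$ along the other divisors $E$.
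\end{lem}
\begin{proof}
By averaging over stabilizers we may assume that $g\psi_\tau=\psi_{g\tau}$. Classes in $W_1$ vanish on the loops around the $E$, so we may also assume that $2\pi\ii\psi_\tau$ is the class of a logarithmic form $\theta'_\tau$. The flow of $\xi$ acts trivially on cohomology and hence preserves $\theta'_\tau$. Since $\theta'_\tau$ is closed, $\theta'_\tau(\xi)$ is constant, and it depends only on the type $i$ of $\tau$. The sum of the $\theta'_\tau$ of type $i$ descends to $Y\setminus D$, where it has the same periods on meridians as $k_i^{-1}d\log\delta_i$. These two forms are therefore equal, and $\theta'_\tau(\xi)$ is a positive rational number. We divide $\theta'_\tau$ by it.
\end{proof}

The residues show that the $\theta_\tau$ are linearly independent over $\CC$. We will regard them as points of the space of rational 1-forms, which is a vector space over the field $K=\CC(X)$. The words \emph{line} and \emph{collinear} refer to affine lines over $K$, and we apply them to the labels themselves. The group $G$ acts semilinearly, so it sends lines to lines. We write $\tau\rho$ for the image of $\rho$ under $t_\tau$. Thus $\tau\rho\ne\rho$ exactly when $\tau$ and $\rho$ are adjacent.

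We will also need the following standard fact.

\begin{lem}\label{hyp}
Let $W'$ be a finite group generated by reflections whose hyperplanes form a $W'$-stable set. Then this set contains every reflecting hyperplane of $W'$.
\end{lem}
\begin{proof}
The product of the equations of an orbit of reflecting hyperplanes is a semi-invariant. Its character is non-trivial on a reflection exactly when the hyperplane of that reflection is in the orbit. This character cannot be trivial on all the generators.
\end{proof}

\section{The pencil of two adjacent labels}\label{secpencil}
\indent

In this section and the next we assume that $D$ is linear and that (iii) holds. We denote by $M\subset V$ the complement of the arrangement. We use the following theorem of B.~Totaro (\cite{To}, theorem 2.1). Suppose that at least three non-zero connected effective divisors on a smooth projective variety are pairwise disjoint and have proportional rational cohomology classes. Then they are rational multiples of fibers of a morphism to a smooth curve with connected fibers.

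\begin{prop}\label{pencil}
For all labels $\tau$ and $\rho$, the labels $\tau$, $\rho$ and $\tau\rho$ are collinear.
\end{prop}
\begin{proof}
We may assume that $\tau$ and $\rho$ are adjacent, so that $\dim V\geq 2$. We must show that the 2-form $(\theta_\rho-\theta_\tau)\wedge(\theta_{\tau\rho}-\theta_\tau)$ vanishes, and it is enough to do this above a general affine plane $\Pi\subset V$.

\smallskip
\emph{The surface.} The arrangement cuts out pairwise non-parallel lines on $\Pi$. We blow up all their intersection points in the projective closure of $\Pi$, and we normalize the result in a connected component of the pull-back of $X$ to $\Pi\cap M$. We obtain a projective surface $S$. The branch locus has normal crossings, so $S$ has only quotient singularities, and distinct components of the preimage of one boundary curve are disjoint. We call a curve of $S$ \emph{horizontal} if it lies above one of the lines, and \emph{vertical} if it lies above an exceptional curve. The horizontal curves are pairwise disjoint. So are the vertical curves $Z$, and $Z^2<0$. Let $H_\infty$ be the pull-back of the line at infinity. There is a morphism $S\setminus H_\infty\to\overline X$, which contracts the vertical curves and gives a label to each horizontal curve.

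For any label $\upsilon$, the residue divisor of $\theta_\upsilon$ on $S$ has the form
\[
A_\upsilon+\sum_Z\nu_Z(\upsilon)Z-H_\infty,
\]
where $A_\upsilon$ is a positive rational combination of the horizontal curves with label $\upsilon$. The last term comes from $\theta_\upsilon(\xi)=1$, because a meridian of the line at infinity is homotopic in $M$ to the inverse of a circle orbit. A residue divisor is numerically trivial. Intersecting with $Z$, we obtain
\begin{equation}\label{nu}
\nu_Z(\upsilon)=-(A_\upsilon\cdot Z)/Z^2 .
\end{equation}
Hence $\nu_Z(\upsilon)\ge0$, with strict inequality exactly when $Z$ meets $A_\upsilon$. It also follows that $A_\upsilon\neq0$.

\smallskip
\emph{Local symmetry.} We claim that if $Z$ meets $A_\upsilon$, then the function $\nu_Z$ on the labels is invariant under $t_\upsilon$. The curve $Z$ lies above a general point $p$ of a flat of codimension 2. Let $O$ be a small ball around $p$, stable under the stabilizer $W_p$. The meridian of the exceptional curve is homotopic in $O\cap M$ to a full rotation around the flat. This loop is an orbit of a circle action commuting with $W_p$, so it is central in $\pi_1((O\cap M)/W_p)$.

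Let $x\in\overline X$ be the image of $Z$, and let $O_x\subset X$ be the component of the preimage of $(O\cap M)/W_p$ whose closure contains $x$. A meridian $\gamma$ of $Z$ gives a loop in $O_x$ that lifts a power of the central loop. Its homology class is therefore fixed by every element of $G$ that preserves $O_x$. If $Z$ meets $A_\upsilon$, then $x$ lies in the closure of $D_\upsilon$. In that case $t_\upsilon$ fixes $x$ and preserves $O_x$. Since $2\pi\ii\,\nu_Z(\upsilon')=\int_\gamma\theta_{\upsilon'}$ for all $\upsilon'$, the claim follows.

\smallskip
\emph{Three disjoint divisors.} Let $\Gamma=\langle t_\tau,t_\rho\rangle=\langle t_\tau,t_{\tau\rho}\rangle$. We call $Z$ \emph{special} if $\nu_Z$ is $\Gamma$-invariant, and we set
\[
A^\flat_\upsilon=A_\upsilon+\sum_{Z\text{ not special}}\nu_Z(\upsilon)Z\equiv H_\infty-\sum_{Z\text{ special}}\nu_Z(\upsilon)Z,
\]
where $\equiv$ denotes numerical equivalence. The class of $A^\flat_\upsilon$ depends only on the $\Gamma$-orbit of $\upsilon$. Let $a$ and $b$ be the classes of $A_\tau^\flat$ and $A_\rho^\flat$.

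By the claim, a non-special $Z$ cannot meet both $A_\tau$ and $A_\rho$. Hence $A_\tau^\flat$ is disjoint from $A_\rho^\flat$, and in the same way from $A_{\tau\rho}^\flat$. In particular $a\cdot b=0$. The class $b$ is nef. Indeed, it has degree $0$ on every non-special $Z$ by (\ref{nu}), and it has non-negative degree on the components of $A_\rho$ because it is also represented by $A^\flat_{\tau\rho}$, which contains none of them. By symmetry $a$ is nef. The Hodge index theorem now gives $a^2=b^2=0$. Therefore
\[
0=(a-b)^2=\sum_{Z\text{ special}}\big(\nu_Z(\rho)-\nu_Z(\tau)\big)^2Z^2 .
\]
It follows that $a=b$, and that the residue divisors of $\theta_\rho-\theta_\tau$ and $\theta_{\tau\rho}-\theta_\tau$ are $A^\flat_\rho-A^\flat_\tau$ and $A^\flat_{\tau\rho}-A^\flat_\tau$.

The divisors $A_\rho^\flat$ and $A_{\tau\rho}^\flat$ are also disjoint. As $b$ is nef and $b^2=0$, the class $b$ has degree $0$ on every component of $A_\rho^\flat$. Such a component is thus either contained in $A_{\tau\rho}^\flat$ or disjoint from it. The horizontal ones are not contained in it, and each vertical one meets a horizontal one.

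\smallskip
\emph{The fibration.} We pull back the three divisors to a resolution $S'$ of $S$. The two residue divisors on $S'$ are the pull-backs of those on $S$, since they are numerically trivial. Every connected component $F$ of one of the three divisors satisfies $F^2=F\cdot b=0$, so its class is proportional to $b$. By Totaro's theorem all these components are multiples of fibers of a morphism $S'\to C$. Each of the two residue divisors is then the pull-back of a divisor of degree $0$ on $C$, which is the residue divisor of a logarithmic form on $C$ with purely imaginary periods. A holomorphic 1-form on $S'$ with purely imaginary periods is zero. Hence both $\theta_\rho-\theta_\tau$ and $\theta_{\tau\rho}-\theta_\tau$ are pulled back from $C$, and their wedge product vanishes.
\end{proof}

This is all that is needed to run the monodromy construction of \cite{BMR}, \S4, with the $\theta_\tau$ in place of the logarithmic differentials of the roots. The proof of integrability follows T.~Kohno's criterion \cite{Ko}.

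\begin{thm}\label{exist}
$G$ has a Hecke deformation.
\end{thm}
\begin{proof}
Let $\tau=(i,t)$ and $k=k_i$. By Hensel's lemma, the polynomial in (\ref{hecke}) has one root in $\Rh$ above each $k$-th root of unity. Hence there is a unique $a_\tau\in\mm\Rh\langle t\rangle$ such that $t\exp(-2\pi\ii a_\tau/k)$ satisfies (\ref{hecke}). We set $b_\tau=a_\tau/r_\tau$ and $\omega=\sum_\tau b_\tau\theta_\tau$. This is a closed form with values in $\mm\Rh G$, and $g^*\omega=g\omega g^{-1}$ for $g\in G$.

We group the terms of $\omega\wedge\omega$ according to the line $L$ spanned by the two labels. Writing $\theta_\tau=\theta+x_\tau\eta$ for $\tau\in L$, with $x_\tau\in K$, we find that the contribution of $L$ is
\[
\Big[\sum_{\tau\in L}b_\tau,\ \sum_{\rho\in L}x_\rho b_\rho\Big]\,\theta\wedge\eta .
\]
By proposition \ref{pencil}, each $t_\rho$ with $\rho\in L$ permutes the labels on $L$, so it commutes with $\sum_{\tau\in L}b_\tau$. Since $b_\rho$ is a polynomial in $t_\rho$, we obtain $\omega\wedge\omega=0$.

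Therefore $d\Phi=\omega\Phi$ has a solution $\Phi\equiv1$ modulo $\mm$ on the universal cover of $X$. For $\beta\in B$ with image $g\in G$, the element $\varrho(\beta)=\Phi(\beta x)^{-1}g\,\Phi(x)$ does not depend on $x$. This defines a homomorphism $\varrho:B\to(\Rh G)^\times$ lifting $B\to G$, and $\Rh B\to\Rh G$ is surjective by Nakayama's lemma.

It remains to check (\ref{hecke}). We choose a $t$-stable disc transverse to a component of $D_\tau$, with a coordinate $z$ that $t$ multiplies by $\zeta=\exp(2\pi\ii/k)$. On this disc $\omega-a_\tau\,dz/z$ is holomorphic. As $a_\tau\equiv0$ modulo $\mm$, there is a unique solution $P(z)z^{a_\tau}$ with $P$ holomorphic and $P(0)=1$. By uniqueness $P(\zeta z)=tP(z)t^{-1}$. Hence the image of the corresponding meridian is conjugate to $t\exp(-2\pi\ii a_\tau/k)$, as required.
\end{proof}

\section{The reflection representation}\label{secrefl}
\indent

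We now prove (iv). A component with more than one label has at least three, and we distinguish two cases according to whether it lies on a line.

\begin{prop}\label{curve}
If $\cC$ has more than one label and lies on a line, then it satisfies (b).
\end{prop}
\begin{proof}
For distinct $\tau,\rho,\rho'\in\cC$ we can write $\theta_{\rho'}-\theta_\tau=x(\theta_\rho-\theta_\tau)$, where $x\in K$ is not constant. Since the forms are closed, $dx$ is proportional to $\theta_\rho-\theta_\tau$. Hence every difference of two forms of $\cC$ can be written $y\,dx$, with $dy\wedge dx=0$. The algebraic closure of $\CC(x)$ in $K$ is $G$-stable and contains all these $y$. We take its invariants under the kernel of $G\to G_\cC$. They still contain $x$ and the $y$, and they form the function field of a curve $C$ from which all the differences are pulled back.

An element acting trivially on $C$ fixes the differences, and therefore fixes every label of $\cC$. Finally, $r_\rho D_\rho-r_\tau D_\tau$ is the pull-back of the residue divisor of $\theta_\rho-\theta_\tau$ on $C$. We conclude by taking positive parts and discarding the points whose pull-back is zero.
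\end{proof}

By a \emph{triple} we mean three distinct collinear labels. We say that a triple has \emph{exponent} $m\in\CC^\times$ if the three local functions $\exp(m\int\theta_\rho)$ are linearly dependent over $\CC$.

\begin{lem}\label{unique}
A triple has at most one exponent.
\end{lem}
\begin{proof}
No two of the three functions are proportional. Dividing by one of them and rescaling, we write the relation as $Z_1+Z_2=1$, with $Z_1/Z_2$ not constant. An exponent $\gamma m$ gives a relation $aZ_1^\gamma+bZ_2^\gamma=1$ with $ab\neq0$. Differentiating, we obtain $aZ_1^{\gamma-1}=bZ_2^{\gamma-1}$, so $\gamma=1$.
\end{proof}

The next lemma is the source of all the linear relations. The computation in its proof is a form of \'E.~Cartan's theorem that a planar 3-web with two independent infinitesimal symmetries is flat (see \cite{Ca}).

\begin{lem}\label{web}
Let $\{\rho_1,\rho_2,\rho_3\}$ be a triple, and let $\tau$ be adjacent to $\rho_1$ and not on the line of the triple. Then $\{\rho_1,\rho_2,\rho_3\}$ and $\{\tau,\rho_1,\tau\rho_1\}$ have a common exponent $m\in\QQ_{>0}$. Moreover, $m(\theta_{\rho_1}-\theta_\tau)\in d\log K^\times$.
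\end{lem}
\begin{proof}
We set $\alpha_j=\theta_{\rho_j}-\theta_\tau$ and $\alpha'_j=\theta_{\tau\rho_j}-\theta_\tau$. The $\alpha_j$ are pairwise independent and span a plane over $K$. By proposition \ref{pencil} we have $\alpha_j=h_j\alpha_j'$ with $h_j\in K^\times$. Both forms are closed, so $dh_j=h_j'\alpha_j$ for some $h_j'\in K$. If $h_j$ is constant, then linear independence over $\CC$ gives $\tau\rho_j=\rho_j$ and $h_j=1$. In particular, $h_1$ is not constant.

The $\alpha_j$ lie on an affine line that misses $0$, and so do the $\alpha'_j$. Hence there are linear functionals $v,w$ on the plane with $v(\alpha_j)=1$ and $w(\alpha_j')=1$, that is, $w(\alpha_j)=h_j$. The $h_j$ are distinct. Otherwise two of them would have a common differential, proportional to two independent forms. They would then both equal $1$, which gives $v=w$ and $h_1=1$. Thus $v$ and $w$ are independent, and in the dual basis $\lambda,\mu$ we have
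\[
\alpha_j=\lambda+h_j\mu .
\]
The equations $d\alpha_j=0$ read $d\lambda+h_j\,d\mu+h_j'\,\lambda\wedge\mu=0$. They show that there are $p,q\in K$ with
\begin{equation}\label{structure}
d\mu=-p\,\lambda\wedge\mu,\qquad d\lambda=-q\,\lambda\wedge\mu,\qquad dh_j=(ph_j+q)\alpha_j .
\end{equation}

We prove that $p$ and $q$ are constant. Differentiating the last equation, we obtain
\[
(h_j\,dp+dq)\wedge(\lambda+h_j\mu)=0 .
\]
This is quadratic in $h_j$ and holds for three distinct values, so its coefficients vanish. This means that $dp=c\mu$ and $dq=c\lambda$ for some $c\in K$. Differentiating again gives $dc\wedge\mu=cp\,\lambda\wedge\mu$ and $dc\wedge\lambda=cq\,\lambda\wedge\mu$, so that $dc=c(p\lambda-q\mu)$. If $c\neq0$, the form $p\lambda-q\mu$ is closed. However, by (\ref{structure}) its differential is $-2c\,\lambda\wedge\mu$. Hence $c=0$.

Let $E$ be a component of $D_\tau$. Both $\alpha_1$ and $\alpha_1'$ have residue $-r_\tau$ along $E$, so $h_1$ is regular along $E$ and equal to $1$ on it. Taking residues in (\ref{structure}) gives $p+q=0$. Setting $m=q$, we have $dh_j=m(1-h_j)\alpha_j$, and therefore
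\[
d\log\frac{1}{1-h_1}=m\alpha_1,\qquad d\log\frac{h_1}{1-h_1}=m\alpha_1' .
\]
The first equality proves the last assertion, and it shows that $mr_\tau$ is the order of vanishing of $1-h_1$ along $E$. Thus $m\in\QQ_{>0}$. The two functions above differ by $1$, so $\{\tau,\rho_1,\tau\rho_1\}$ has exponent $m$.

Finally, let $Z_j=\exp(m\int\alpha_j)$ locally. Then $\kappa_j=(1-h_j)Z_j$ is constant, and
\[
dZ_j=m(\lambda+\mu)Z_j-m\kappa_j\mu .
\]
We choose constants $n_j$, not all zero, such that $\sum n_j\kappa_j=0$ and such that $Z=\sum n_jZ_j$ vanishes at one general point. Then $dZ=m(\lambda+\mu)Z$, so $Z=0$. Hence $\{\rho_1,\rho_2,\rho_3\}$ has exponent $m$.
\end{proof}

\begin{thm}\label{refl}
If $\cC$ does not lie on a line, then it satisfies (c).
\end{thm}
\begin{proof}
\emph{A common exponent.} We first show that every $\rho\in\cC$ has two neighbours $\tau_1,\tau_2$ which are not collinear with it. Let $\tau_1$ be any neighbour and let $L$ be the line through $\rho$ and $\tau_1$. Since $\cC$ is connected, some $\upsilon\in\cC$ outside $L$ is adjacent to some $\rho'\in L$. If $\upsilon$ is adjacent to $\rho$, we take $\tau_2=\upsilon$. Otherwise $t_\upsilon$ fixes $\rho$ and, by proposition \ref{pencil}, moves $\rho'$ out of $L$. It therefore sends $L$ to another line through $\rho$, and we take $\tau_2=\upsilon\tau_1$.

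By lemma \ref{web}, the triples $\{\tau_1,\rho,\tau_1\rho\}$ and $\{\tau_2,\rho,\tau_2\rho\}$ have a common exponent. The line of any triple containing $\rho$ misses $\tau_1$ or $\tau_2$, so by lemmas \ref{unique} and \ref{web} that triple has this exponent too. Adjacent labels belong to a common triple. Hence all triples in $\cC$ have the same exponent $m>0$. Any neighbour $\tau$ of $\rho$ lies outside the line of one of the two triples above, so lemma \ref{web} also gives $m(\theta_\rho-\theta_\tau)\in d\log K^\times$.

\smallskip
\emph{The representation.} We fix $\rho_0\in\cC$. By connectedness there are $F_\rho\in K^\times$, for $\rho\in\cC$, with $d\log F_\rho=m(\theta_\rho-\theta_{\rho_0})$. On $X^\circ$ we have
\begin{equation}\label{div}
\operatorname{div}(F_\rho/F_{\rho'})=mr_\rho D_\rho-mr_{\rho'}D_{\rho'} .
\end{equation}
Let $U\subset K$ be the $\CC$-span of the $F_\rho$. Its dimension is at least 3, since otherwise the $\theta_\rho$ would be collinear. For $g\in G$ the function $g(F_\rho)$ is a constant multiple of $F_{g\rho}/F_{g\rho_0}$. Hence the maps $\tilde g:F\mapsto F_{g\rho_0}\,g(F)$ define a projective representation of $G$ on $U$, with $\tilde g(\CC F_\rho)=\CC F_{g\rho}$.

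Let $\tau\in\cC$ and $t=t_\tau$. Since all triples have exponent $m$, for $\rho\ne\tau$ we can write
\[
\tilde tF_\rho=x_\rho F_\rho+y_\rho F_\tau,\qquad x_\rho\in\CC^\times,\ y_\rho\in\CC .
\]
Let $\rho,\rho'\neq\tau$. By (\ref{div}), along $D_\tau$ the function $F_\rho/F_{\rho'}$ is a unit and $F_\tau/F_\rho$ vanishes. As $t$ fixes $D_\tau$ pointwise, $t(F_\rho/F_{\rho'})$ and $F_\rho/F_{\rho'}$ agree on $D_\tau$. Hence $x_\rho=x_{\rho'}$. Dividing $\tilde t$ by this common value, we obtain a map $s_\tau$ with $(s_\tau-1)U\subset\CC F_\tau$. A power of $s_\tau$ is scalar and acts trivially on $U/\CC F_\tau$, so $s_\tau$ has finite order. It moves the line $\CC F_\rho$ for every neighbour $\rho$ of $\tau$. Thus $s_\tau$ acts on $V'=U^*$ as a reflection with hyperplane $H_\tau=\ker F_\tau$.

\smallskip
\emph{The group.} Let $W'$ be generated by the $s_\tau$. Its image in $PGL(U)$ is finite and so is its group of determinants. Hence $W'$ is finite, and by lemma \ref{hyp} the $H_\tau$ are all of its reflecting hyperplanes. A $W'$-stable subspace of $U$ either is fixed pointwise or contains some $F_\tau$. In the second case it contains $F_\rho$ for every neighbour $\rho$ of $\tau$, so it is $U$. By complete reducibility, $W'$ is irreducible.

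If $g\in G$ fixes every label of $\cC$, then $\tilde gs_\tau\tilde g^{-1}$ is a reflection proportional to $s_\tau$, and therefore equal to it because $\dim U\geq3$. By Schur's lemma $\tilde g$ is scalar. The converse is clear, so $G_\cC=W'/Z(W')$. Evaluation of the functions of $U$ defines the equivariant map $X^\circ\dashrightarrow\PP(V')$. By (\ref{div}), the pull-back of $H_\tau$ is $mr_\tau D_\tau$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Theorem \ref{exist} gives (iii)$\Rightarrow$(i). Proposition \ref{curve} and theorem \ref{refl} give (iii)$\Rightarrow$(iv). The other implications are lemma \ref{easy}.
\end{proof}

\section{The Hecke algebra of a hypersurface}\label{sechyp}
\indent

In this section $D$ is again arbitrary and $G$ is the quotient of $B$ by the relations $\sigma^{e_i}=1$, which we assume to be finite. Since $G$ maps onto $\prod\ZZ/e_i$, we have $k_i=e_i$. We regard $\Rh$ as an $R$-algebra through $a_{i0}\mapsto1+c_{i0}$ and $a_{ij}\mapsto c_{ij}$ for $j>0$. The ring $\cO=\CC[\overline X]$ is graded by the lifted $\CC^\times$-action, which commutes with $G$. It is a domain, finite over $\CC[Y]$, so $\cO=\CC\oplus\cO_+$, where $\cO_+$ is the part of positive degree.

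\begin{lem}\label{principal}
If $G$ has a first order Hecke deformation, then every $D_\tau$ is the divisor of a homogeneous element $f_\tau\in\cO_+$.
\end{lem}
\begin{proof}
Lemmas \ref{easy} and \ref{forms} provide the forms $\theta_\tau$. The group $N$ is generated by the elements $\sigma^{e_i}$, so the periods of $\theta_\tau/r_\tau$ lie in $2\pi\ii\ZZ$. Hence $f_\tau=\exp\int\theta_\tau/r_\tau$ is single valued. It is meromorphic on a compactification, and therefore rational. Its divisor on $X^\circ$ is $D_\tau$, so it belongs to $\cO$ by normality. It is homogeneous of positive degree because $\theta_\tau(\xi)=1$.
\end{proof}

We can now divide by $f_\tau$, in the way that one divides by a root to define a Demazure operator.

\begin{proof}[Proof of theorem \ref{converse}]
Assume that $G$ has a Hecke deformation. Let $U$ be a graded $G$-stable complement of $\cO_+^2$ in $\cO_+$. It generates $\cO$, so $G$ acts faithfully on $V'=U^*$ and $\overline X$ is a closed subvariety of $V'$.

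Let $t=t_\tau$. For $u\in U$ the function $(t-1)u$ vanishes on $D_\tau$, so it is divisible by $f_\tau$. Modulo $\cO_+^2$ it is thus a constant multiple of $f_\tau$. Since $t\neq1$, the graded subspace $(t-1)U$ has dimension 1. A generator of it is homogeneous, divisible by $f_\tau$ and not in $\cO_+^2$. Hence $(t-1)U=\CC f_\tau$. This means that $t$ is a reflection of $V'$ whose hyperplane has equation $f_\tau$.

Thus $G$ is a complex reflection group. By lemma \ref{hyp} its reflecting hyperplanes are the $\ker f_\tau$, and they are distinct because the $D_\tau$ are. The pointwise stabilizer of $\ker f_\tau$ fixes $D_\tau$ pointwise, so it is $\langle t_\tau\rangle$. The irreducible factors of the discriminant are therefore the products $\prod_tf_{(i,t)}^{\,e_i}$. On $\overline X$ such a product has the same divisor as $\delta_i$, so the two are equal up to a constant. The required embedding is $Y=\overline X/G\to V'/G$.

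Conversely, such an embedding is transverse to the discriminant at the smooth points of $D$, so it sends meridians to braided reflections. We obtain a homomorphism from $\Rh B$ to the completed generic Hecke algebra of the reflection group $G$. This algebra is free of rank $|G|$ (see \cite{BMR}, theorem 4.24), and the homomorphism is surjective by Nakayama's lemma. It is thus a Hecke deformation.

Finally, if $H(D,e)$ is free of finite rank, then its specialization $\ZZ G$ has the same rank. Hence $G$ is finite and $H(D,e)\otimes_R\Rh$ is a Hecke deformation. It maps onto the completed Hecke algebra of the reflection group $G$, and both are free of rank $|G|$.
\end{proof}

\begin{rem}
The finiteness of $G$ is not enough. Let $D$ be the discriminant of binary forms of degree $n\geq3$ and let $e=2$. The cone over $(\PP^1)^n$ in $(\CC^2)^{\otimes n}$ is smooth and simply connected away from its vertex, and its quotient by $\mathfrak S_n$ is the space of binary forms. This cone is therefore $\overline X$, and $G=\mathfrak S_n$. A transposition is not a reflection of $V'=(\CC^2)^{\otimes n}$, so there is no Hecke deformation, even to first order.
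\end{rem}

\section{The finite quotients of $B_n$}\label{secbraid}
\indent

Let $G=B_n/N$ be finite, with $n\geq3$. The meridians are the conjugates of $\sigma_1$, and the set of labels is the conjugacy class $T$ of $s_1$. We denote by $k$ the order of $s_1$, and by $l$ the number of conjugates of $s_1$ in the subgroup $\langle s_1,s_2\rangle$. The following identity comes from the generalized lantern relation, which we use in the spirit of C.~Vafa's argument in \cite{Va}.

\begin{lem}\label{count}
Let $n\geq4$ and $s_1\ne s_3$. If $G$ has a Hecke deformation, then
\[
\frac{n(n-1)}{|T|}=2+(n-2)\Big(\frac6l-2\Big).
\]
In particular, $l<3(n-2)/(n-3)$.
\end{lem}
\begin{proof}
We choose the homomorphisms $\psi_t$ of (iii$'$) equivariantly and we multiply them by $k$. A real character of a normal subgroup of finite index extends uniquely to the whole group if it is invariant under conjugation. Hence $\psi=\psi_{s_1}$ extends to the preimage in $B_n$ of the centralizer of $s_1$. We have $\psi(\sigma_1)=1$ and $\psi(\sigma_3)=0$.

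The sum $\sum_{t\in T}\psi_t$ extends to $B_n$ and takes the value $1$ on $\sigma_1$, so it is the exponent sum. All its terms take the same value on the full twist $\Delta_n^2$, which is central. Hence $\psi(\Delta_n^2)=n(n-1)/|T|$. The same argument in $B_3=\langle\sigma_1,\sigma_2\rangle$, summing over the $l$ conjugates of $s_1$, gives $\psi(\Delta_3^2)=6/l$.

In terms of the standard generators $A_{ij}$ of the pure braid group we have
\[
\Delta_n^2=\sigma_1^2\prod_{j=3}^n\big((A_{1j}A_{2j})A_{3j}\cdots A_{j-1,j}\big).
\]
Under the subgroup $\langle\sigma_3,\dots,\sigma_{n-1}\rangle$, which centralizes $\sigma_1$, the element $A_{1j}A_{2j}$ is conjugate to $A_{13}A_{23}=\Delta_3^2\sigma_1^{-2}$, and each $A_{ij}$ with $i\geq3$ is conjugate to $\sigma_3^2$. Applying $\psi$ gives the identity. The inequality expresses that its left hand side is positive.
\end{proof}

\begin{proof}[Proof of theorem \ref{braid}]
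Let $n=3$. The quotient of $X^\circ$ by the lifted $\CC^\times$-action is a projective curve, and each $D_\tau$ is a union of orbits. As in lemma \ref{easy}, the classes of the $D_\tau$ are positive multiples of one class and their sum is $0$. Hence (iii) holds and $G$ has a Hecke deformation. If $n=4$ and $s_1=s_3$, we compose such a deformation with the surjection $B_4\to B_3$ that identifies $\sigma_3$ with $\sigma_1$.

Assume now that $s_1^e$ is central, where $e=2$, or $e=3$ and $n\le5$. Then $W=B_n/\langle\!\langle\sigma_1^e\rangle\!\rangle$ is one of the reflection groups $\mathfrak S_n$, $G_{25}$, $G_{32}$. Its braid group is $B_n$, and the conjugates of $\sigma_1$ are its braided reflections (see \cite{BMR}). The kernel $P$ of $B_n\to W$ has central image in $G$. Two braided reflections around the same hyperplane of $W$ are conjugate under $P$, so they have the same image in $G$. Thus every hyperplane of $W$ has a label in $T$. The sum of the winding numbers around the hyperplanes with label $t$ is a character of $P$, invariant under the preimage of the centralizer of $t$. It extends to this preimage, which contains $N$. On $\sigma^k$ it takes the value $k/e$ if $\sigma$ has label $t$, and $0$ otherwise. Hence (iii$'$) holds, and theorem \ref{main} applies.

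Conversely, let $n\geq4$, assume that $G$ has a Hecke deformation, and assume that $s_1\ne s_3$. Then $s_1$ and $s_2$ do not commute, since otherwise all the $s_i$ would be equal. Let $e\geq2$ be the least positive integer such that $s_1^e$ commutes with $s_2$. The element $s_1^e$ is central in $\langle s_1,s_2\rangle$ and conjugate there to $s_2^e$, so $s_1^e=s_2^e$. Conjugating by $s_1\cdots s_{n-1}$, we see that all the $s_i^e$ are equal. Hence $s_1^e$ is central in $G$.

The elements $s_1$ and $s_1^js_2s_1^{-j}$, $0\le j<e$, are distinct, so $l\geq e+1$. We now apply lemma \ref{count}.
\begin{itemize}[leftmargin=*]
\item \underline{$n\geq6$}: We have $l\le3$, so $e=2$.
\item \underline{$n=5$}: We have $l\le4$, so $e\le3$.
\item \underline{$n=4$}: We have $l\le5$, so $e\le4$. If $e=4$, then $l=5$ and $B_3/\langle\!\langle\sigma_1^4\rangle\!\rangle=G_8$ acts transitively on five points. This is impossible because $G_8$ has order 96.\qedhere
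\end{itemize}
\end{proof}

\begin{cor}
Let $p$ be an odd prime. The quotient $Sp_{2g}(\FF_p)$ of $B_{2g+1}$, in which the $s_i$ are transvections, has a Hecke deformation if and only if $g=1$ or $(g,p)=(2,3)$. For $n\geq6$, no non-cyclic finite quotient of $B_n/\langle\!\langle\sigma_1^3\rangle\!\rangle$ has a Hecke deformation.
\end{cor}
\begin{proof}
A transvection has order $p$ and none of its non-trivial powers is central. For the second statement, if $s_1^3=1$ and $s_1^2$ is central, then $s_1$ is central and $G$ is cyclic.
\end{proof}

\begin{rem}\mbox{}
\begin{enumerate}
\item The identity of lemma \ref{count} recovers the numbers of reflecting hyperplanes of Coxeter's groups. For $l=3$ it gives $|T|=\binom n2$. For $l=4$ it gives $|T|=12$ when $n=4$ and $|T|=40$ when $n=5$, as for $G_{25}$ and $G_{32}$.
\item Our deformations are formal and defined over $\CC$. The necessary conditions apply to deformations that are free over $\ZZ[a_{ij},a_{i0}^{-1}]$, by extension of scalars. We do not claim that the deformations of theorem \ref{exist} have such integral forms.
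\item The linearity of $D$ enters the proof of theorem \ref{main} only through proposition \ref{pencil}. We do not know whether that proposition holds for every finite quotient attached to an arbitrary weighted homogeneous hypersurface.
\end{enumerate}
\end{rem}

\end{document}
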